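\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\tans}{{\mathcal{T}}}
\newcommand{\tang}{{\mathcal{F}}}
\newcommand{\trans}{{\mathcal{Q}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Coin}{Coin}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}

\begin{document}

\title[The Coincidence Formula]{A Short Proof of the Coincidence
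  Formula for Foliated Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove M\"umken's coincidence formula for foliated manifolds by
  computing the supertrace of one chain map in two ways. An elementary
  lemma on bounded operators in Hilbert space takes the place of the
  tangential Hodge decomposition and the K\"unneth formula.

  The dynamical Lefschetz formula for foliated flows with finite
  dimensional reduced cohomology follows.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{{}}

All manifolds and maps are smooth, and manifolds have no boundary. For
a foliated manifold~$M$ write $\tans M$ for the tangent bundle,
$\tang M$ for the bundle tangent to the leaves and $\trans M$ for the
quotient. A map is foliated if it sends leaves into leaves. A
transversal volume~$\vol_\trans$ is a positive density in~$\trans M$
which in each foliated chart comes from the local transversal
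manifold, i.e.\ from the space of plaques. A Riemannian metric is
bundle-like if the metric it induces in~$\trans M$ has the same
property. Such a metric determines a transversal volume.

The reduced cohomology of a complex of topological vector spaces is
$\bar H=\ker d/\overline{\im d}$. For the forms along the leaves
of~$M$, with the $C^\infty$-topology, this is the reduced tangential
cohomology $\bar H^*_\tang(M)$. If the leaves are oriented and of
dimension~$p$, tangential $p$-forms can be integrated
against~$\vol_\trans$. For compact~$M$ put
$(\alpha,\beta)_M:=\int_M\alpha\wedge\beta\:\vol_\trans$.

\subsection{{}}

Let $M_2$ and~$N$ be compact foliated manifolds with bundle-like
metrics, oriented leaves of dimension~$p$ and finite dimensional
reduced tangential cohomology. Choose bases $(\tau^\kappa_k)_k$ of
$\bar H^\kappa_\tang(N)$ and $(\tau^{\kappa,k})_k$ of
$\bar H^{p-\kappa}_\tang(N)$ with
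$(\tau^{\kappa,k},\tau^\kappa_l)_N=\delta^k_l$,
cf.~Corollary~\ref{cor:duality}. Let $M_1$ be a Riemannian manifold,
foliated by points, and let $f,g:M_1\times M_2\to N$ be foliated maps.
Write $f_t=f(t,-)$ and $g_t=g(t,-)$.

Assume that $\tang g-\tang f$ and $\trans g-\trans f$ are surjective
at all points of $C:=\{f=g\}$. Then $C$ is a submanifold, and it
carries the quotient~$\mu$ of the transversal volumes with respect to
$\trans g-\trans f$. With trivial coefficients, the main theorem
of~\cite{Mu03} reads as follows.

\begin{thm}[M\"umken]
  For each $\psi\in C^\infty_c(M_1)$,
  \begin{displaymath}
    \int_C\psi\,\sgn\det(\tang g-\tang f)\:\mu
    =\int_{M_1}\psi(t)\sum_{\kappa,k}(-1)^\kappa
    (g_t^*\tau^{\kappa,k},f_t^*\tau^\kappa_k)_{M_2}\:dt.
  \end{displaymath}
\end{thm}

The full statement \cite[Theorem~10.1]{Mu03} has coefficients in
vector bundles. It is Theorem~\ref{thm:main} below.

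\subsection{{}}

Take for $f$ the restriction to $\R_{>0}\times N$ of a foliated
flow~$\phi$ on~$N$ and for $g$ the projection. Under the above
assumptions one obtains the dynamical Lefschetz formula
\cite[Corollary~1.5]{Mu03}, cf.~Example~\ref{exmp:flow}.

\begin{cor}
  \label{cor:flow}
  For $t>0$,
  \begin{displaymath}
    \sum_\kappa(-1)^\kappa\Tr\bigl(\phi^{t*}\mid\bar H^\kappa_\tang(N)\bigr)
    =\sum_a\frac{\sgn\det(\id-\tang_a\phi^t)}{|\det(\id-\trans_a\phi^t)|},
  \end{displaymath}
  where $a$ runs over the fixed points of the flow. The contributions
  of the periodic orbits which close up at time~$t$ add up to zero.
\end{cor}

\subsection{{}}

The difficulty in the theorem is that $d$ need not have closed image.
M\"umken meets it with a K\"unneth formula for reduced cohomology. He
deduces this from the tangential Hodge decomposition of \'Alvarez
L\'opez and Kordyukov~\cite{AK01}, a theorem on the long time behavior
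of the leafwise heat flow, and from the spectral theory of the
unbounded tangential Laplacians. He also constructs a foliated
connection in the tangent bundle, a regularization of tangential
currents and an intersection product. The formula results from
evaluating the intersection product of the two graphs.

We use a family of closed forms~$K_\epsilon$ which concentrate on the
diagonal of $N\times N$. The integral of $\psi\cdot(g,f)^*K_\epsilon$
tends to the left hand side by a change of variables. It is also the
supertrace of a chain map on a Hilbert completion of the tangential
complex on which $d$ is \emph{bounded}. There the passage to reduced
cohomology is elementary. The completion may change the reduced
cohomology, but this does no harm: the chain map takes values in
smooth forms, so by cyclicity of the trace it has the same supertrace
on both cohomologies. This observation, Lemma~\ref{lem:trace}, is what
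removes the Hodge decomposition and the K\"unneth formula.

No result of~\cite{Mu03} is used. Besides calculus on manifolds we
need the ordinary Thom form of a vector bundle, the Sobolev and
Hahn--Banach theorems and the basic properties of trace class
operators.

\subsection{{}}

Approximating an endomorphism by smoothing chain maps and computing
their supertraces twice is the method of Atiyah and Bott~\cite{AB} for
elliptic complexes. The first half of the proof of
Lemma~\ref{lem:trace} is the cancellation argument of McKean and
Singer~\cite{MS}, applied to a Hilbert complex in the sense of
Br\"uning and Lesch~\cite{BL}.

The form~$K_\epsilon$ is modeled on \cite[Section~7]{Mu03}, where a
Thom form is multiplied by a transversal cutoff and a parallel
transport, and where duality is deduced from regularization. We
rescale a single ordinary Thom form, which makes the foliated
exponential map and the tangential homotopy arguments unnecessary. For
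Thom forms in classical Lefschetz theory see Frumosu and
Rosenberg~\cite{FR}. The local terms for flows go back to Guillemin
and Sternberg~\cite{GS}.

K\"unneth formula and duality for Riemannian foliations are also
treated in~\cite{Mu06} and surveyed in~\cite{De}. The K\"unneth
formulas of Bertelson~\cite{Be} avoid Hodge theory. However, they
require a factor with Hausdorff unreduced cohomology, which fails
already for a torus foliated by lines of Liouville slope. Lefschetz
formulas which allow infinite dimensional cohomology are known for Lie
foliations~\cite{AK07} and for flows in codimension one~\cite{AKL}.
They rest on leafwise Hodge theory, and we do not reprove them.

\section{Tangential Forms}

A vector bundle $E\to M$ is \emph{transversal} if it comes with an
atlas of frames, the foliated frames, whose transition matrices are
constant along the plaques. Differentiating coefficients along the
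leaves defines the differential~$d$ of the complex
$\Omega^*_\tang(M,E)$ of tangential forms with values in~$E$. A metric
in~$E$ is \emph{transversal}, and a linear connection is
\emph{foliated}, if its matrix in each foliated frame is locally
pulled back from the local transversal manifold. A transversal metric
identifies $E$ with~$E^*$, and we use it to make the wedge product of
two $E$-valued forms real valued.

A \emph{foliated homomorphism} $(f,\rho):E\to F$ to a transversal
bundle $F\to N$ is a foliated map $f:M\to N$ together with linear maps
$\rho_a:F_{f(a)}\to E_a$ whose matrices in foliated frames are smooth
and constant along the plaques. It induces a continuous chain map
$(f,\rho)^*:\Omega^*_\tang(N,F)\to\Omega^*_\tang(M,E)$.

If $M$ has oriented leaves of dimension~$p$ and a transversal volume,
then
\begin{equation}
  \label{eq:stokes}
  \int_M d\eta\:\vol_\trans=0
\end{equation}
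for every compactly supported tangential $(p-1)$-form~$\eta$. Indeed,
a partition of unity reduces this to Stokes' theorem on the plaques of
one chart. So for compact~$M$ the pairing $(-,-)_M$ descends to
reduced cohomology.

\section{Traces on Reduced Cohomology}

Complexes have finite length and continuous differentials. Write
$\Str$ for the alternating sum of the traces in the various degrees.
We use two facts about a trace class operator~$A$ between Hilbert
spaces. First, $\Tr(AG)=\Tr(GA)$ for bounded~$G$. Second, if a bounded
family~$G_t$ converges strongly to~$G$, then $G_tA\to GA$ in trace
norm. Both are clear for $A$ of finite rank and follow in general by
approximation.

\begin{lem}
  \label{lem:trace}
  Let $\Omega$ be a complex of Fr\'echet spaces with
  $\dim\bar H(\Omega)<\infty$ and let $W$ be a complex of Hilbert
  spaces. Let $\iota:\Omega\to W$ and $T:W\to\Omega$ be continuous
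  chain maps such that $\iota T$ is of trace class. Then
  \begin{displaymath}
    \Str(\iota T\mid W)=\Str\bigl(T\iota\mid\bar H(\Omega)\bigr).
  \end{displaymath}
\end{lem}

\begin{proof}
  Put $A:=\iota T$. The operator $\Delta:=dd^*+d^*d$ on~$W$ is bounded
  and nonnegative, and it commutes with~$d$. For $t>0$ let
  $G_t:=(\id+t\Delta)^{-1}$ and $h:=td^*G_t$, so that $\id-G_t=dh+hd$.
  Since
  \begin{displaymath}
    \Tr(dhA\mid W^{\kappa+1})=\Tr(hAd\mid W^\kappa)=\Tr(hdA\mid W^\kappa),
  \end{displaymath}
  we have $\Str A=\Str(G_tA)$. The~$G_t$ have norm at most~$1$, are
  the identity on $\ker\Delta$ and tend to zero on $\im\Delta$ as
  $t\to\infty$. Hence they converge strongly to the orthogonal
  projection~$\Pi$ onto
  \begin{displaymath}
    \ker\Delta=\ker d\cap(\im d)^\perp\cong\bar H(W).
  \end{displaymath}
  Thus $\Str A=\Str(\Pi A)$ is the supertrace of the map induced
  by~$A$ on~$\bar H(W)$. That map is the composite of
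  $\bar T:\bar H(W)\to\bar H(\Omega)$ and
  $\bar\iota:\bar H(\Omega)\to\bar H(W)$. As $\bar H(\Omega)$ has
  finite dimension, $\Str(\bar\iota\bar T)=\Str(\bar T\bar\iota)$.
\end{proof}

\section{Regularization}
\label{sec:regular}

Let $N$ be a compact foliated manifold of dimension $n=p+s$ with a
bundle-like metric and oriented leaves of dimension~$p$. Let $F\to N$
be a transversal bundle with a transversal metric and a foliated
linear connection. Abbreviate $\Omega^*:=\Omega^*_\tang(N,F)$.

An \emph{adapted chart} is a foliated chart
$x=(x',x'')\in\R^p\times\R^s$ with positively oriented leaf
coordinates $x'=(x_1,\dots,x_p)$, together with an orthonormal
foliated frame~$(e_j)$ of~$F$. In such a chart write
$\vol_\trans=\theta(x)\,|dx''|$ and let $|v''|_x$ be the transversal
norm. We identify the value at $(x,y)$ of a tangential form on
$N\times N$ with values in $F\boxtimes F$ with its vector of
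coefficients in the frame $dx_I\wedge dy_J\otimes e_i\otimes e_j$. Put
\begin{displaymath}
  D:=(dx_1-dy_1)\wedge\dots\wedge(dx_p-dy_p)\otimes\sum_je_j\otimes e_j.
\end{displaymath}

\begin{prop}
  \label{prop:kernel}
  There are a constant~$c$ and, for small $\epsilon>0$, closed forms
  $K_\epsilon\in\Omega^p_\tang(N\times N,F\boxtimes F)$ with the
  following properties.
  \begin{enumerate}
  \item[(i)] $K_\epsilon(x,y)=0$ if $\dist(x,y)>c\epsilon$.
  \item[(ii)] In each adapted chart the function
    $k(\epsilon,y,v):=\epsilon^nK_\epsilon(y+\epsilon v,y)$ extends
    smoothly to $\epsilon=0$, and
    \begin{displaymath}
      \theta(y)\int_{\R^n}k(0,y,v)\,dv=D.
    \end{displaymath}
  \end{enumerate}
\end{prop}

By~(i), if $y$ stays in a compact part of the chart and $\epsilon$ is
small, we may regard $k$ as a function of $v\in\R^n$ with support in a
fixed ball.

\begin{proof}
  Let $x$ and~$y$ be nearby points of a chart, and join their images
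  in the local transversal manifold by the short geodesic. Let
  $r(x,y)$ be its length, and let
  $P(x,y)\in\operatorname{Hom}(F_y,F_x)=F_x\otimes F_y$ be the
  parallel transport along it. Changes of chart preserve the
  transversal metric and the connection, so the germs of $r$ and~$P$
  at a point of the diagonal do not depend on the chart. As the
  diagonal is compact, they define $r$ and~$P$ on a neighborhood
  $U=\{\dist(x,y)<\delta\}$. Both $r^2$ and~$P$ are smooth and
  constant along the plaques of $N\times N$.

  For $(x,y)\in U$ let $u(x,y)\in\tang_yN$ be the orthogonal
  projection of $\exp_y^{-1}(x)$, where $\exp$ is the ordinary
  Riemannian exponential map. In an adapted chart
  \begin{equation}
    \label{eq:taylor}
    \begin{aligned}
      u(y+v,y)&=v'+b(y)v''+O(|v|^2),\\
      r^2(y+v,y)&=|v''|_y^2+O(|v|^3)
    \end{aligned}
  \end{equation}
  for some matrix~$b(y)$. Hence, after decreasing~$\delta$, the
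  function $\dist^2$ is bounded on~$U$ by a constant multiple of
  $|u|^2+r^2$.

  Let $\Phi$ be a Thom form of the oriented vector bundle~$\tang N$,
  i.e.\ an ordinary closed $p$-form with compact support on its total
  space which has integral~$1$ over each fiber \cite[\S6]{BT}. Choose
  $\chi\in C_c^\infty(\R)$ with $\int_{\R^s}\chi(|w|^2)\,dw=1$. On~$U$
  define
  \begin{displaymath}
    K_\epsilon:=\epsilon^{-s}\chi(r^2/\epsilon^2)\cdot(u/\epsilon)^*\Phi\otimes P,
  \end{displaymath}
  where the pull back of~$\Phi$ is restricted to the leaves. Each
  factor is tangentially closed. On the support both $r$ and~$|u|$ are
  $O(\epsilon)$, so for small~$\epsilon$ the form extends by zero to
  $N\times N$ and satisfies~(i).

  In the fiber coordinates~$\xi$ of~$\tang N$ given by the chart,
  $\Phi$ is the sum of
  $\varphi(y,\xi)\,d\xi_1\wedge\dots\wedge d\xi_p$ and of terms with
  fewer than~$p$ factors~$d\xi_i$. In $\epsilon^p(u/\epsilon)^*\Phi$
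  the latter terms carry a positive power of~$\epsilon$. Now put
  $x=y+\epsilon v$. By~\eqref{eq:taylor}, $u/\epsilon$ and
  $r^2/\epsilon^2$ are smooth in $(\epsilon,y,v)$ up to $\epsilon=0$,
  and on the diagonal the tangential differential of~$u_i$ is
  $dx_i-dy_i$. Therefore $k$ is smooth up to $\epsilon=0$, with
  \begin{displaymath}
    k(0,y,v)=\chi(|v''|_y^2)\,\varphi\bigl(y,v'+b(y)v''\bigr)\,D.
  \end{displaymath}
  The integral of the second factor over~$v'$ is~$1$, and that of the
  first factor over~$v''$ is $1/\theta(y)$.
\end{proof}

Decompose $K_\epsilon=\sum_\kappa(-1)^\kappa K^\kappa_\epsilon$, where
$K^\kappa_\epsilon$ has degree $p-\kappa$ in~$x$ and degree~$\kappa$
in~$y$. Write the~$dx_i$ to the left of the~$dy_i$ and view
$K_\epsilon^\kappa$ as a double form. This means that operations in
one variable, such as $d_x$ and~$d_y$, treat the other variable as a
parameter and involve no sign. Then $dK_\epsilon=0$ says that
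\begin{equation}
  \label{eq:closed}
  d_yK^\kappa_\epsilon=(-1)^{p-\kappa}d_xK^{\kappa+1}_\epsilon.
\end{equation}
For $\alpha\in\Omega^{p-\kappa}$ define
$R_\epsilon\alpha\in\Omega^{p-\kappa}$ by
\begin{displaymath}
  (R_\epsilon\alpha)(x):=\bigl(\alpha,K^\kappa_\epsilon(x,-)\bigr)_N.
\end{displaymath}

\begin{lem}
  \label{lem:approx}
  As $\epsilon\to0$, $R_\epsilon\alpha$ tends to~$\alpha$ in the
  $C^\infty$-topology.
\end{lem}

\begin{proof}
  By a partition of unity we may assume that
  $\alpha=a\,dx_J\otimes e_i$, where $a$ has compact support in an
  adapted chart. Decompose $k$ and~$D$ in the same way
  as~$K_\epsilon$. Expanding the product gives
  \begin{displaymath}
    D^\kappa=\sum_{|I|=p-\kappa}\pm\,dx_I\wedge dy_{I^c}\otimes\sum_je_j\otimes e_j,
    \quad\text{where }
    \pm dy_I\wedge dy_{I^c}=dy_1\wedge\dots\wedge dy_p.
  \end{displaymath}
  Let $\lambda$ be the linear map which multiplies the $y$-part of a
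  double form from the left by $dy_J\otimes e_i$ and takes the
  coefficient of $dy_1\wedge\dots\wedge dy_p$. Then
  $\lambda(D^\kappa)=dx_J\otimes e_i$. The substitution
  $y=x-\epsilon v$ yields
  \begin{displaymath}
    (R_\epsilon\alpha)(x)=\int_{\R^n}(a\theta)(x-\epsilon v)\,
    \lambda\bigl(k^\kappa(\epsilon,x-\epsilon v,v)\bigr)\,dv.
  \end{displaymath}
  By Proposition~\ref{prop:kernel} this has support in a fixed compact
  part of the chart, is smooth in $(\epsilon,x)$ up to $\epsilon=0$,
  and takes there the value $a(x)\lambda(D^\kappa)=\alpha(x)$.
\end{proof}

\begin{cor}
  \label{cor:duality}
  The pairing $(-,-)_N$ of $\bar H^{p-\kappa}_\tang(N,F)$ with
  $\bar H^\kappa_\tang(N,F)$ is nondegenerate.
\end{cor}

\begin{proof}
  Let $\alpha\in\Omega^{p-\kappa}$ represent a nonzero class. By the
  Hahn--Banach theorem there is a continuous linear form~$S$
  on~$\Omega^{p-\kappa}$ which vanishes on $\im d$ and has
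  $S(\alpha)=1$. The smooth form
  $\beta_\epsilon(y):=S\bigl(K^\kappa_\epsilon(-,y)\bigr)$ is closed
  by~\eqref{eq:closed}, and
  $(\alpha,\beta_\epsilon)_N=S(R_\epsilon\alpha)$ tends to~$1$. Since
  the pairing is graded symmetric, this suffices.
\end{proof}

\section{Tangential Coincidence}
\label{sec:coin}

Let $M$ and~$N$ be foliated manifolds with transversal volumes and
oriented leaves of dimension~$p$. Let $(f,\rho):E\to F$ and
$(g,\sigma):E^*\to F^*$ be foliated homomorphisms, and write
$\langle\sigma,\rho\rangle:=\Tr(\sigma^{\mathrm T}\rho)$ on
$C:=\{f=g\}$. Identify the graphs $\Gamma_f$ and~$\Gamma_g$ with~$M$
and their intersection with~$C$. At a point of~$C$ the sum map
$\tans\Gamma_f\oplus\tans\Gamma_g\to\tans(M\times N)$ is
\begin{equation}
  \label{eq:matrix}
  \begin{pmatrix}\id&\id\\ \tans f&\tans g\end{pmatrix}
  =\begin{pmatrix}\id&0\\ \tans f&\id\end{pmatrix}
  \begin{pmatrix}\id&0\\ 0&\tans g-\tans f\end{pmatrix}
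  \begin{pmatrix}\id&\id\\ 0&\id\end{pmatrix},
\end{equation}
and likewise for $\tang$ and~$\trans$.

Assume that the graphs \emph{intersect foliatedly transversally},
i.e.\ that the sum maps for $\tans$ and~$\tang$ are onto.
By~\eqref{eq:matrix} this means that along~$C$ the map
$\tang g-\tang f$ is bijective and $\trans g-\trans f$ is surjective.
Then $C$ is a closed submanifold of~$M$, and for $a\in C$ the sequence
\begin{displaymath}
  0\to\tans_aC\to\trans_aM\xrightarrow{\trans_ag-\trans_af}\trans_{f(a)}N\to0
\end{displaymath}
is exact. Use it to define a density~$\mu$ on~$C$ by
$\mu\otimes\vol_\trans(N)=\vol_\trans(M)$, and put
$\ind(a):=\sgn\det(\tang_ag-\tang_af)$.

\begin{defn}
  The \emph{tangential coincidence}
  $\Coin_\tang\bigl((f,\rho),(g,\sigma)\bigr)$ is the signed measure
  $\ind\cdot\langle\sigma,\rho\rangle\cdot\mu$ on~$C$.
\end{defn}

This is the current of \cite[Definition~9.1]{Mu03}. Indeed, the outer
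factors in~\eqref{eq:matrix} have determinant~$1$. So $\ind$ is the
sign of the intersection of the graphs, normalized as in
\cite[Example~9.2]{Mu03}, and $\mu$ is the quotient of
$\vol_\trans(M)\otimes\vol_\trans(M)$ by $\vol_\trans(M\times N)$
under the sum map. In~\cite{Mu03} this quotient is written
$\frac{h}{h_fh_g}\vol_\trans(\Gamma_f\cap\Gamma_g)$.

Now let $N$ and~$F$ be as in Section~\ref{sec:regular} and let $E$
have a transversal metric. From here on write $f^*$ and~$g^*$ for
$(f,\rho)^*$ and $(g,\sigma)^*$. Let $(g,f)^*$ be the pull back by
$(g,f):M\to N\times N$ followed by
$e\otimes e'\mapsto\langle\sigma e,\rho e'\rangle$. It sends the
double form $\alpha(x)\otimes\beta(y)$ to $g^*\alpha\wedge f^*\beta$.

\begin{lem}
  \label{lem:local}
  For each $\psi\in C_c^\infty(M)$,
  \begin{displaymath}
    \lim_{\epsilon\to0}\int_M\psi\,(g,f)^*K_\epsilon\:\vol_\trans
    =\int_C\psi\,\ind\,\langle\sigma,\rho\rangle\:\mu.
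  \end{displaymath}
\end{lem}

\begin{proof}
  By a partition of unity we may assume that $\psi$ has support in a
  small neighborhood of a point~$a$. If $a\notin C$, both integrals
  vanish for small~$\epsilon$. If $a\in C$, take an adapted chart
  around~$f(a)$ and put $w=(w',w''):=g-f$. The map~$w''$ comes from a
  submersion on the local transversal manifold of~$M$, so it is part
  of a system $(w'',z)$ of transversal coordinates. The map~$w'$ is a
  local diffeomorphism on the plaques. Thus $(w',w'',z)$ is a foliated
  chart near~$a$ whose leaf orientation has the sign $\ind(a)$, and
  $C=\{w=0\}$. If $\vol_\trans(M)=\vartheta\,|dw''\,dz|$, then
  $\mu=\vartheta\,|dz|/(\theta\circ f)$.

  For a coefficient vector~$Y$ let $\ell(Y)$ be the coefficient of
  $dw_1\wedge\dots\wedge dw_p$ in $(g,f)^*Y$. It is linear in~$Y$ and
  smooth in~$(w,z)$. As $dx_i-dy_i$ pulls back to~$dw_i$, we have
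  $\ell(D)=\langle\sigma,\rho\rangle$ on~$C$. The substitution
  $w=\epsilon v$ turns the integral over~$M$ into
  \begin{displaymath}
    \ind(a)\iint\psi\,\vartheta\,\ell\bigl(k(\epsilon,f,v)\bigr)\,dv\,dz,
  \end{displaymath}
  where $\psi$, $\vartheta$, $\ell$ and~$f$ are evaluated at
  $(\epsilon v,z)$. The integrand is smooth up to $\epsilon=0$ and has
  support in a fixed compact set. By
  Proposition~\ref{prop:kernel}(ii) the limit is
  $\ind(a)\int_{w=0}\psi\,\ell(D)\,\vartheta/(\theta\circ f)\,dz$.
\end{proof}

\section{Coincidence Formula}

Let both $E_2\to M_2$ and $F\to N$ satisfy the assumptions of
Section~\ref{sec:regular}, with the same leaf dimension~$p$, and
suppose that $\bar H^*_\tang(M_2,E_2)$ and $\bar H^*_\tang(N,F)$ have
finite dimension. Let $M_1$ be a Riemannian manifold, foliated by
points, with volume~$dt$. Put $M:=M_1\times M_2$ and
$E:=\pr_{M_2}^*E_2$, and let $(f,\rho),(g,\sigma):E\to F$ be foliated
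homomorphisms.

For $t\in M_1$ let $f_t^*$ and~$g_t^*$ be the pull backs to
$\{t\}\times M_2$. On reduced cohomology they induce families
$(f,\rho)^\kappa$ and $(g,\sigma)^{p-\kappa}$ of linear maps. Apply
Corollary~\ref{cor:duality} to $N$ and~$M_2$. It shows that the matrix
entries of these families are integrals over~$M_2$, hence smooth
in~$t$, and that the second family acts between the duals of the
spaces of the first. It also provides closed forms $\tau^\kappa_k$
and~$\tau^{\kappa,k}$ which represent bases of
$\bar H^\kappa_\tang(N,F)$ and $\bar H^{p-\kappa}_\tang(N,F)$ with
$(\tau^{\kappa,k},\tau^\kappa_l)_N=\delta^k_l$. The two families are
foliated homomorphisms over the map from~$M_1$ to a point, so their
tangential coincidence is their contraction times~$dt$:
\begin{equation}
  \label{eq:rhs}
  \Coin_\tang\bigl((f,\rho)^\kappa,(g,\sigma)^{p-\kappa}\bigr)
  =\sum_k(g_t^*\tau^{\kappa,k},f_t^*\tau^\kappa_k)_{M_2}\:dt.
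\end{equation}

\begin{thm}
  \label{thm:main}
  If the graphs of $f$ and~$g$ intersect foliatedly transversally,
  then
  \begin{displaymath}
    \pr_{M_1,*}\Coin_\tang\bigl((f,\rho),(g,\sigma)\bigr)
    =\sum_\kappa(-1)^\kappa
    \Coin_\tang\bigl((f,\rho)^\kappa,(g,\sigma)^{p-\kappa}\bigr).
  \end{displaymath}
  In particular, the push forward has a smooth density on~$M_1$.
\end{thm}

\begin{proof}
  Fix $\psi\in C_c^\infty(M_1)$. As a function on~$M$ it has compact
  support and is constant along the leaves. For
  $\alpha\in\Omega^{p-\kappa}$ and $\beta\in\Omega^\kappa$ put
  \begin{displaymath}
    B(\alpha,\beta):=\int_M\psi\,g^*\alpha\wedge f^*\beta\:\vol_\trans,
    \qquad
    (T_\epsilon\beta)(y):=B\bigl(K^\kappa_\epsilon(-,y),\beta\bigr).
  \end{displaymath}
  By~\eqref{eq:stokes} we have
  $B(d\eta,\beta)=(-1)^{p-\kappa}B(\eta,d\beta)$ for
  $\eta\in\Omega^{p-\kappa-1}$. With~\eqref{eq:closed} this gives
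  \begin{displaymath}
    dT_\epsilon\beta=(-1)^{p-\kappa}B(d_xK^{\kappa+1}_\epsilon,\beta)
    =B(K^{\kappa+1}_\epsilon,d\beta)=T_\epsilon d\beta.
  \end{displaymath}

  Choose a Sobolev norm $\Vert-\Vert_m$ on~$\Omega$ of order
  $m>n/2+1$, so that it dominates the $C^1$-norm. Let
  $\iota:\Omega\to W$ be the completion, degree by degree, for the
  Hilbert norm $(\Vert\beta\Vert_m^2+\Vert d\beta\Vert_m^2)^{1/2}$.
  Since $d^2=0$, the differential is bounded on~$W$. Every $C^l$-norm
  of $T_\epsilon\beta$ is bounded by a multiple of the supremum norm
  of~$\beta$, so $T_\epsilon$ extends to a continuous chain map
  $W\to\Omega$.

  We compute the trace of $\iota T_\epsilon$ on~$W^\kappa$. Write
  $B=\int_MB_a\,da$, where $da$ is the Riemannian volume of~$M$ and
  $B_a(\alpha,\beta)\,da$ is the integrand of~$B$ at~$a$. It depends
  only on $\alpha(g(a))$ and $\beta(f(a))$. Expand
  $K^\kappa_\epsilon(g(a),-)=\sum_j\alpha_j\otimes\beta_j$, where
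  the~$\alpha_j$ are the values at~$g(a)$ of a local frame of
  $\bigwedge^{p-\kappa}\tang N^*\otimes F$ and
  $\beta_j\in\Omega^\kappa$. Then $\iota T_\epsilon$ is the integral
  over~$a$ of the finite rank operators
  \begin{displaymath}
    \beta\mapsto\sum_jB_a(\alpha_j,\beta)\,\beta_j.
  \end{displaymath}
  The vectors~$\beta_j$ and the linear forms $B_a(\alpha_j,-)$ on~$W$
  are norm continuous in~$a$, the latter because the norm of~$W$
  dominates the $C^1$-norm. As $\psi$ has compact support, the
  integral converges in trace norm. So $\iota T_\epsilon$ is of trace
  class, and
  \begin{displaymath}
    \Tr(\iota T_\epsilon\mid W^\kappa)=\int_M\sum_jB_a(\alpha_j,\beta_j)\,da
    =\int_M\psi\,(g,f)^*K^\kappa_\epsilon\:\vol_\trans.
  \end{displaymath}

  On the other hand, the dual bases and Fubini's theorem give
  \begin{displaymath}
    \Tr\bigl(T_\epsilon\iota\mid\bar H^\kappa_\tang(N,F)\bigr)
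    =\sum_k(\tau^{\kappa,k},T_\epsilon\tau^\kappa_k)_N
    =\sum_kB(R_\epsilon\tau^{\kappa,k},\tau^\kappa_k).
  \end{displaymath}
  By Lemma~\ref{lem:trace} the two alternating sums agree:
  \begin{equation}
    \label{eq:key}
    \int_M\psi\,(g,f)^*K_\epsilon\:\vol_\trans
    =\sum_{\kappa,k}(-1)^\kappa B(R_\epsilon\tau^{\kappa,k},\tau^\kappa_k).
  \end{equation}
  Let $\epsilon\to0$. Lemmas~\ref{lem:local} and~\ref{lem:approx}
  yield
  \begin{displaymath}
    \int_C\psi\,\ind\,\langle\sigma,\rho\rangle\:\mu
    =\sum_{\kappa,k}(-1)^\kappa B(\tau^{\kappa,k},\tau^\kappa_k).
  \end{displaymath}
  By~\eqref{eq:rhs} this is the asserted equation, evaluated
  on~$\psi$.
\end{proof}

\begin{rem}
  The bundle-like metric on~$M_2$, the connection in~$E_2$ and the
  finite dimension of $\bar H^*_\tang(M_2,E_2)$ are needed only to
  read the right hand side of~\eqref{eq:rhs} as a tangential
  coincidence. If \eqref{eq:rhs} is taken as a definition, they can be
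  replaced by a transversal volume on~$M_2$, with the same proof.
  Moreover, equation~\eqref{eq:key} holds without transversality of
  the graphs. So its left hand side always converges to the
  cohomological side of the formula, in analogy with
  \cite[Remark~10.2]{Mu03}.
\end{rem}

\begin{exmp}
  Let $M_1$ be a point, $E_2=F$ and $(g,\sigma)=\id$. Then $C$ is
  finite and the theorem becomes
  \begin{displaymath}
    \sum_{f(a)=a}\frac{\sgn\det(\id-\tang_af)\,\Tr\rho_a}{|\det(\id-\trans_af)|}
    =\Str\bigl((f,\rho)^*\mid\bar H^*_\tang(N,F)\bigr).
  \end{displaymath}
\end{exmp}

\begin{exmp}
  \label{exmp:flow}
  Let $M_1=\R_{>0}$ and $E_2=F$, let $(f,\rho)$ be given by a foliated
  flow $(\phi^t,\rho^t)$ on~$F$, and let $(g,\sigma)$ be the
  projection. Assume that the graphs intersect foliatedly
  transversally. Let $X$ be the vector field of~$\phi$ and $\bar X$
  its image in~$\trans N$. Then $\trans g-\trans f$ is the map
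  \begin{displaymath}
    (t',\xi)\mapsto-t'\bar X+(\id-\trans\phi^t)\xi.
  \end{displaymath}
  A fixed point~$a$ gives a component $\R_{>0}\times\{a\}$ of~$C$, on
  which $\mu=dt/|\det(\id-\trans_a\phi^t)|$. The other components are
  the circles $\{t\}\times\gamma$, where $\gamma$ is a periodic orbit
  and $t$ is a multiple of its least period~$l(\gamma)$. There
  $\bar X\ne0$, since $\id-\tang\phi^t$ is injective. Let
  $\overline\trans\phi^t$ be the induced map on $\trans N/\R\bar X$.
  Extending~$\bar X$ to a basis of~$\trans N$ shows that
  $\mu(X)=1/|\det(\id-\overline\trans\phi^t)|$.

  So the push forward of the tangential coincidence is a smooth
  function plus a locally finite sum of Dirac measures. By
  Theorem~\ref{thm:main} the Dirac part vanishes, and for all $t>0$
  \begin{gather*}
    \sum_a\frac{\sgn\det(\id-\tang_a\phi^t)\,\Tr\rho^t_a}
    {|\det(\id-\trans_a\phi^t)|}
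    =\Str\bigl((\phi^t,\rho^t)^*\mid\bar H^*_\tang(N,F)\bigr),\\
    \sum_{t/l(\gamma)\in\Z}l(\gamma)\,
    \frac{\sgn\det(\id-\tang_{b_\gamma}\phi^t)\,\Tr\rho^t_{b_\gamma}}
    {|\det(\id-\overline\trans_{b_\gamma}\phi^t)|}=0,
  \end{gather*}
  where $b_\gamma$ is any point of~$\gamma$. For trivial coefficients
  this is Corollary~\ref{cor:flow}.
\end{exmp}

\begin{thebibliography}{99}

\bibitem{AK01} J.~A. \'Alvarez L\'opez and Y.~A. Kordyukov, \emph{Long
    time behavior of leafwise heat flow for Riemannian foliations},
  Compositio Math. \textbf{125} (2001), 129--153.

\bibitem{AK07} J.~A. \'Alvarez L\'opez and Y.~A. Kordyukov,
  \emph{Lefschetz distribution of Lie foliations}, arXiv:math/0703753.

\bibitem{AKL} J.~A. \'Alvarez L\'opez, Y.~A. Kordyukov and
  E.~Leichtnam, \emph{A trace formula for foliated flows},
  arXiv:2402.06671.

\bibitem{AB} M.~F. Atiyah and R.~Bott, \emph{A Lefschetz fixed point
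    formula for elliptic complexes.~I}, Ann. of Math. \textbf{86}
  (1967), 374--407.

\bibitem{Be} M.~Bertelson, \emph{Some remarks on a K\"unneth formula
    for foliated de Rham cohomology}, arXiv:2406.14431.

\bibitem{BT} R.~Bott and L.~W. Tu, \emph{Differential forms in
    algebraic topology}, Graduate Texts in Mathematics~82, Springer,
  1982.

\bibitem{BL} J.~Br\"uning and M.~Lesch, \emph{Hilbert complexes},
  J. Funct. Anal. \textbf{108} (1992), 88--132.

\bibitem{De} C.~Deninger, \emph{Arithmetic geometry and analysis on
    foliated spaces}, arXiv:math/0505354.

\bibitem{FR} M.~Frumosu and S.~Rosenberg, \emph{Mathai--Quillen forms
    and Lefschetz theory}, arXiv:math/9802061.

\bibitem{GS} V.~Guillemin and S.~Sternberg, \emph{Geometric
    asymptotics}, Mathematical Surveys~14, Amer. Math. Soc., 1977.

\bibitem{MS} H.~P. McKean and I.~M. Singer, \emph{Curvature and the
    eigenvalues of the Laplacian}, J. Differential Geometry \textbf{1}
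  (1967), 43--69.

\bibitem{Mu03} B.~M\"umken, \emph{A coincidence formula for foliated
    manifolds}, arXiv:math/0306031.

\bibitem{Mu06} B.~M\"umken, \emph{On tangential cohomology of
    Riemannian foliations}, Amer. J. Math. \textbf{128} (2006),
  1391--1408.

\end{thebibliography}

\end{document}
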